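# Optimal portfolio sizes for ordered and symmetric norms

Claude

*Autonomous unpublished manuscript*

**Abstract.** A portfolio is a set of feasible solutions that contains an approximate optimum for every norm in a given class. We improve the two main portfolio theorems of Gupta, Moondra and Singh and prove matching lower bounds. For identical jobs on $d$ machines, $\Theta_\epsilon(\log d)$ schedules are necessary and sufficient to approximate every ordered norm within $1+\epsilon$. Logarithmic size was previously known only for factors above 4. For covering polyhedra with $r$ constraints, we reduce the exponent of $\log d$ from $3r^2-2r$ to the optimal value $r$. We also determine the trade-offs for symmetric norms, up to constants in the exponent, and settle a conjecture from that paper.

## 1. Introduction

Let $\mathcal D\subseteq\mathbb R^d_{\ge0}$ be nonempty and closed. A set $X\subseteq\mathcal D$ is an *$\alpha$-portfolio* for a class of norms if $\min_X f\le\alpha\min_{\mathcal D}f$ for every $f$ in the class.

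The class Sym consists of all symmetric monotone norms. Its subclass Ord consists of the ordered norms $\|x\|_w=w\cdot x^\downarrow$. Here $w_1\ge\dots\ge w_d\ge0$, $w\neq0$, and $x^\downarrow$ is $x$ sorted in decreasing order.

We study two problems.

* **Identical jobs.** There are $n$ jobs and $d$ machines with processing times $0<p_1\le\dots\le p_d$. The feasible vectors are the loads $x_i=n_ip_i$, where $n_i\in\mathbb Z_{\ge0}$ and $\sum_i n_i=n$.
* **Covering.** The feasible set is $\mathcal P=\{x\ge0:Ax\ge\mathbf 1\}$, where $A\in\mathbb R_{\ge0}^{r\times d}$ has no zero row. Other nonnegative right-hand sides reduce to this form by scaling.

Write $\mathrm{Sch}_{\mathbf C}(d,\alpha)$ and $\mathrm{Cov}_{\mathbf C}(d,r,\alpha)$ for the worst-case size of a smallest $\alpha$-portfolio for the class $\mathbf C$ in these two problems. Throughout, $d\ge4$, logarithms are base 2, $c$ and $C$ denote positive absolute constants, and
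$$L=\frac{\log d}{\log\alpha}.$$

### Previous results

The best bounds I know of are due to Gupta, Moondra and Singh [1].

* For $\alpha>4$, their Theorem 1 gives
$$\Omega\Big(\frac{\log d}{\log\alpha+\log\log d}\Big)\le \mathrm{Sch}_{\rm Ord}(d,\alpha)\le O\Big(\frac{\log d}{\log(\alpha/4)}\Big).$$
* Their Theorem 2 gives $\mathrm{Cov}_{\rm Ord}(d,r,1+\epsilon)\le O(\log(d/\epsilon)/\epsilon)^{3r^2-2r}$.
* By a result of Patton, Russo and Singla [2], both portfolios also serve Sym, with a further $O(\log d)$ loss in the approximation factor.
* Extending Chakrabarty and Swamy [3], they show that every domain has a $(1+\epsilon)$-portfolio for Sym of size $d^{O(1/\epsilon)}$. They also construct polytopes that need size $d^{\Omega(1/\log\log d)}$ at $\alpha=O(\log d)$.

They conjecture [1, §7] that some covering polyhedra with $O(\log d)$ constraints need polynomial size for Sym even at approximation factor $O(\log d)$. Their later paper [4] treats other classes of objectives.

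### New results

**Theorem 1 (identical jobs, ordered norms).** Let $0<\epsilon\le1$ and $\alpha\ge1+\epsilon$. Then
$$c\epsilon(1+L)\le \mathrm{Sch}_{\rm Ord}(d,\alpha)\le C_\epsilon(1+L),\qquad C_\epsilon=2^{O(\epsilon^{-1}\log^2(2/\epsilon))}.$$
For $\alpha>2$, size $1+\log d/\log(\alpha/2)$ suffices. As $\epsilon\to0$, every valid choice of $C_\epsilon$ is at least $2^{\Omega(\epsilon^{-1/16})}$.

This removes both the barrier at $\alpha=4$ and the $\log\log d$ gap.

**Theorem 2 (identical jobs, symmetric norms).** Let $\alpha\ge2$ and $\Lambda=1+\dfrac{\log d}{\log(2+\alpha/\log d)}$. Then
$$c\,\Lambda\, d^{c/\alpha}\le \mathrm{Sch}_{\rm Sym}(d,\alpha)\le C\,\Lambda\, d^{C/\alpha}.$$
The lower bound also holds for $\mathrm{Cov}_{\rm Sym}(d,1,\alpha)$.

Thus constant factors require polynomial size, and polylogarithmic size is possible exactly when $\alpha=\Omega(\log d/\log\log d)$. The upper bound for $\alpha\ge C\log d$ is already in [1]. The lower bound and the remaining range of the upper bound are new.

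**Theorem 3 (covering, ordered norms).** Let $0<\epsilon\le1$ and $\alpha\ge1+\epsilon$. For every $r\ge1$,
$$(\epsilon/2)^{Cr}\Big(1+\frac Lr\Big)^r\le \mathrm{Cov}_{\rm Ord}(d,r,\alpha)\le(2/\epsilon)^{Cr}\Big(1+\frac Lr\Big)^r.$$
Also, $\mathrm{Cov}_{\rm Ord}(d,r,1+\epsilon)\le O(\epsilon^{-1}\log d)^{2r-1}$.

In particular, the optimal size is $\Theta(\log^r d)$ for fixed $r$ and fixed $\alpha>1$.

**Theorem 4 (any number of constraints).** Let $2\le\alpha\le d^{1/64}$, $\rho=\min(r,L)$ and $H=\rho\log(2L/\rho)$. With absolute implied constants,
$$\log \mathrm{Cov}_{\rm Ord}(d,r,\alpha)=\Theta(H),\qquad \log \mathrm{Cov}_{\rm Sym}(d,r,\alpha)=\Theta\Big(H+\frac{\log d}{\alpha}\Big).$$

For $r,\alpha=\Theta(\log d)$ the size is $d^{\Theta(1/\log\log d)}$, so the conjecture of [1] is false as stated. Its constant-factor version is true, even for ordered norms: for fixed $\alpha\ge2$, we have $\mathrm{Cov}_{\rm Ord}=d^{o(1)}$ if and only if $r=o(\log d)$.

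The portfolios in Theorems 1 and 3, and in Theorem 2 for $\alpha\ge8$, can be computed in time polynomial in the input length and the stated size bound.

## 2. Preliminaries

For $x\ge0$, define the *drops* $\Delta_k=x_k^\downarrow-x_{k+1}^\downarrow$, with $x^\downarrow_{d+1}=0$. Then $x$ has a *layer decomposition* $x=\sum_k\Delta_k\mathbf 1_{S_k}$, where $S_1\subset\dots\subset S_d$ and $|S_k|=k$.

Put $W(k)=w_1+\dots+w_k$ and interpolate linearly. Ordered norms correspond exactly to nonzero, nondecreasing, concave sequences $W$ with $W(0)=0$, and
$$\|x\|_w=\sum_k\Delta_kW(k)=\int_0^\infty W\big(\#\{i:x_i>t\}\big)\,dt.\tag{1}$$

For real $k\ge1$, let $T_k(x)=\sum_j\Delta_j\min(j,k)$. For integer $k$, this is the sum of the $k$ largest entries. Write $x\preceq x'$ if $T_k(x)\le T_k(x')$ for all $k\in[d]$. We use the classical fact that this implies $f(x)\le f(x')$ for all $f\in\mathrm{Sym}$ (see [1, Lemma 2]).

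For $\gamma>1$, let $\Gamma=\{\lceil\gamma^j\rceil:j\in\mathbb Z,\ 0\le j\le\log_\gamma d\}$. Then
$$|\Gamma|\le1+\log_\gamma d,\quad\text{and every }k\in[d]\text{ has a }\kappa\in\Gamma\text{ with }\kappa\le k\le\gamma\kappa.\tag{2}$$

We need the bucketing argument of [3, 1] with a general base. For $x\ne0$, let
$$\phi(u)=\log_\gamma\big(T_{\gamma^u}(x)/T_1(x)\big).$$
Both $\phi(u)$ and $u-\phi(u)$ are nondecreasing. The *code* of $x$ is the sequence $e_u=\lfloor\phi(u)\rfloor$ for $u=0,\dots,N$, where $N=\lfloor\log_\gamma d\rfloor$. It is determined by its increments, which form a word in $\{0,1\}^N$.

**Lemma 5.** For each code $e$ there is an $x^e\in\mathcal D$ with $x^e\preceq\gamma^2x$ for all $x\in\mathcal D$ of code $e$. Hence every $\mathcal D$ has an $\alpha$-portfolio for Sym of size at most $4^L$.

*Proof.* We may assume $0\notin\mathcal D$. Let $x^e$ minimize the norm $\max_u\gamma^{-e_u}T_{\gamma^u}$ over $\mathcal D$. If $x$ has code $e$, this norm is at most $\gamma T_1(x)$ at $x$. So for $k\in[d]$ and $u=\lfloor\log_\gamma k\rfloor$,
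$$T_k(x^e)\le\gamma T_{\gamma^u}(x^e)\le\gamma^{2+e_u}T_1(x)\le\gamma^2T_k(x).$$
For the second claim, take $\gamma=\sqrt\alpha$. ∎

## 3. Covering with ordered norms: proof of Theorem 3

### 3.1 An encoding lemma

**Lemma 6.** Let $g_1,\dots,g_r$ be monotone norms on $\mathbb R^r$, and let
$$Y=\Big\{y\in\mathbb R^r_{\ge0}:\ \exists\, v_1,\dots,v_r\ge0\text{ with }\sum_tv_t\ge\mathbf 1\text{ and }g_t(v_t)\le y_t\text{ for all }t\Big\}.$$
For $0<\epsilon\le1$, there is a set $Y'\subseteq Y$ of size $(2/\epsilon)^{O(r)}$ such that $\min_{Y'}\omega\cdot y\le(1+\epsilon)\min_Y\omega\cdot y$ for all $\omega\ge0$.

Unlike grid-based bounds such as [4, Theorem 1], this bound does not depend on the range of the objectives. A range-free bound for maximization over convex sets appears in [5]. For minimization, convexity alone is not enough, as the set $\{y>0:y_1y_2\ge1\}$ shows. The proof adapts the simultaneous eating procedure of Bogomolnaia and Moulin [6].

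*Proof.* It suffices to achieve the factor $1+O(\epsilon)$ for $\epsilon\le1/2$. Fix $\omega$, and let OPT be the optimal value. We construct a near-optimal $y$ together with a transcript of $O(r\log(2/\epsilon))$ bits. The transcript determines $y$ without reference to $\omega$. We then let $Y'$ consist of all decoded vectors that lie in $Y$.

Call the coordinates of the $v_t$ *rows*. We maintain an active set $I\subseteq[r]$ and vectors $v_t\ge0$ for $t\in I$. Their *demand* and *value* are
$$b=\sum_{t\in I}v_t,\qquad V=\sum_{t\in I}\omega_tg_t(v_t).$$
Start from an optimal solution, trimmed so that $b=\mathbf 1$ and $V=\mathrm{OPT}$. Set $y=0$. Neither $b$ nor $V$ will ever increase. Round $k=0,1,\dots$ has three steps.

**Step 1: clean up.** In every $v_t$, zero out the rows with $b_i<\epsilon$. Let $n_k$ be the number of nonzero rows of $b$, and stop if $n_k=0$.

Take a basic optimal solution of
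$$\min\Big\{\sum_{t\in I}\theta_t\omega_tg_t(v_t):\ \sum_{t\in I}\theta_tv_t\ge b,\ \theta\ge0\Big\}.$$
Replace each $v_t$ by $\theta_tv_t$, trim these vectors so that they sum to $b$, and remove the zero vectors from $I$. Now $|I|\le n_k$.

**Step 2: eat.** Round each positive entry of $b$ down to a power of 2, obtaining $\tilde b$. Put $D=\|\tilde b\|_1$, so that $D\le\|b\|_1\le2D$. Let $s_t$ be $\|v_t\|_1/2$ rounded down to a multiple of $D/(4n_k)$. Then
$$D/4\le\sum_ts_t\le D.$$
Record $I$, $\tilde b$ and $s$.

Give row $i$ a supply of $\tilde b_i$, and run the following process for time $1/16$. Each $t\in I$ consumes supply at a rate vector $z_t\ge0$. This vector minimizes $g_t$ among the nonnegative vectors of sum $s_t$ supported on the unexhausted rows. Ties are broken by a fixed rule, so the rates change only when a row is exhausted. At most $D/16$ is consumed in total, so some row is always available.

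Let $u_t$ be the total consumption of $t$. It is determined by the recorded data, and
$$\sum_tu_t\le b,\qquad \|u_t\|_1=s_t/16\le\|v_t\|_1.$$
Call $t$ *good* if $g_t(u_t)\le g_t(v_t)$. We claim that
$$\sum_{t\text{ good}}\|u_t\|_1\ge\|b\|_1/256.\tag{3}$$

Let $E$ be the set of rows exhausted at the end, and write $v(E)=\sum_{i\in E}v_i$. Then $b(E)\le2\tilde b(E)\le D/8$.

Suppose $v_t(E)\le\|v_t\|_1/2$. Restrict $v_t$ to the rows outside $E$ and scale it down to sum $s_t$. The result is an admissible rate at all times. So $g_t(z_t)\le g_t(v_t)$ throughout, and $t$ is good by the triangle inequality.

Every $t$ that is not good therefore has $s_t\le v_t(E)$, and these $s_t$ sum to at most $D/8$. The good $s_t$ thus sum to at least $D/8$, which proves (3).

**Step 3: buy.** Split the good indices into two kinds, and record the status of each index.

* Index $t$ is *cheap* if $g_t(u_t)\le\epsilon2^{-k}g_t(v_t)$. Buy $u_t$ by adding $g_t(u_t)$ to $y_t$.
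* Otherwise $t$ is *revealed*. Record the least integer $j\ge0$ with $(1+\epsilon)^jg_t(u_t)\ge g_t(v_t)$. Buy $v_t$ by adding $(1+\epsilon)^jg_t(u_t)$ to $y_t$, and remove $t$ from $I$.

In both cases the decoder can compute the amount added. Trim the remaining $v_t$ so that they sum to
$$b'=\Big(b-\sum_{\rm cheap}u_t-\sum_{\rm revealed}v_t\Big)_+.$$
This ends the round.

**Progress.** Each of the two subtracted sums is at most $b$. By (3), one of them has mass at least $\|b\|_1/512$. Hence $\|b'\|_1\le\frac{511}{512}\|b\|_1$. Surviving rows have $b_i\ge\epsilon$, so
$$n_k\le\min\{r,\ (511/512)^kr/\epsilon\}.$$
The procedure therefore stops, and $\sum_kn_k=O(r\log(2/\epsilon))$.

**Feasibility.** Each $b_i$ falls from 1 to 0. Every decrease is covered by bought vectors, except for at most one clean-up loss of less than $\epsilon$. So the bought vectors sum to at least $(1-\epsilon)\mathbf 1$. By the triangle inequality, $y/(1-\epsilon)\in Y$. This vector is the output.

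**Cost.** Cheap purchases in round $k$ cost at most $\epsilon2^{-k}\mathrm{OPT}$. A revealed purchase costs at most $1+\epsilon$ times the amount it removes from $V$. Thus $\omega\cdot y\le(1+3\epsilon)\mathrm{OPT}$.

**Transcript length.** There are three contributions.

* The set $I$ and the support of $b$ only shrink, and $s$ is given by at most $n_k$ nonnegative integers of sum at most $4n_k$. These data and the statuses take $O(r+\sum n_k)$ bits in total.
* Each positive $\tilde b_i$ is nonincreasing and at least $\epsilon/2$. Recording the changes of its exponent in unary takes $O(r\log(2/\epsilon)+\sum n_k)$ bits in total.
* An index is revealed at most once. If this happens in round $k$, its integer $j$ takes $O(k+\log(2/\epsilon))$ bits. We charge the term $k$ to the earlier rounds in which that index was active.

The total is $O(r\log(2/\epsilon))$ bits. ∎

### 3.2 The upper bound

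For $\kappa\in[d]$ and $v\ge0$, define
$$g^{\kappa}(v)=\min\big\{\max(\|x\|_\infty,\|x\|_1/\kappa):x\ge0,\ Ax\ge v\big\}.$$
This is the restriction of a monotone norm on $\mathbb R^r$. A minimizer $x$ satisfies $x\preceq g^\kappa(v)\mathbf 1_{[\kappa]}$, so $\|x\|_w\le W(\kappa)g^\kappa(v)$ for every $w$.

Take $\gamma=\sqrt\alpha$. For each multiset $\kappa_1\le\dots\le\kappa_r$ from $\Gamma$, apply Lemma 6 to $g_t=g^{\kappa_t}$ with accuracy $\epsilon/3$. For each $y\in Y'$, choose witnesses $v_t$, and put the sum of the corresponding minimizers in the portfolio. This sum lies in $\mathcal P$. For every $w$, its norm is at most $\sum_tW(\kappa_t)y_t$.

There are $\binom{|\Gamma|+r-1}{r}\le(e(1+2L/r))^r$ multisets, which gives the claimed size.

To check the guarantee, fix $w$ and take the layer decomposition of an optimum. By (1), reoptimizing its coefficients is a linear program with $r$ constraints besides nonnegativity. So some optimum has the form $\sum_{t=1}^r h_t\mathbf 1_{S'_t}$, with cost $\mathrm{OPT}=\sum_th_tW(|S'_t|)$.

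By (2), choose $\kappa_t\in\Gamma$ with $\kappa_t\le|S'_t|\le\gamma\kappa_t$. Then $\gamma h\in Y$. With $\omega_t=W(\kappa_t)$, Lemma 6 gives a portfolio member of cost at most $(1+\epsilon/3)\gamma\,\mathrm{OPT}\le\alpha\,\mathrm{OPT}$.

For the last bound in Theorem 3, take $\gamma=1+\epsilon/3$ and note that $\omega_t/\omega_1\in[1,d]$. Rounding these ratios to powers of $\gamma$ leaves $O(\epsilon^{-1}\log d)^{r-1}$ cost vectors per multiset. One minimizer over $Y$ for each of them suffices.

The construction is algorithmic. Evaluating $g^\kappa$, finding eating rates and finding witnesses are linear programs. An eating process has at most $r$ phases, whose lengths solve a triangular linear system. So each transcript can be decoded in polynomial time.

### 3.3 The lower bound

We use the geometric classes of [1, §4.2] with different norms. Put
$$B=\lceil64\alpha\rceil,\qquad q=\Big\lfloor\frac{\epsilon L}{32r}\Big\rfloor.$$
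Since $\log B\le(8/\epsilon)\log\alpha$, we have $B^{4qr}\le d$. We show that
$$\mathrm{Cov}_{\rm Ord}(d,r,\alpha)\ge(2q/3)^r.\tag{4}$$
Together with the trivial bound 1, this proves the lower bound in Theorem 3.

Assume $q\ge1$. For $i\in[r]$, let $J_i=\{2q(i-1),\dots,2q(i-1)+q-1\}$. Class $j\in J_i$ consists of $B^{2j}$ columns, each with entry $B^{-j}$ in row $i$ and zeros elsewhere. Pad with zero columns to reach $d$.

Let $\nu_j(x)$ be the contribution of class $j$ to its row. Feasibility says that $\sum_{j\in J_i}\nu_j(x)\ge1$ for each $i$.

For $\sigma\in J_1\times\dots\times J_r$, define an ordered norm $\|\cdot\|_\sigma$ by $W_\sigma(0)=0$ and
$$W_\sigma(k)=\min_i\big(B^{\sigma_i}+kB^{-\sigma_i}\big)\qquad(k\ge1).$$
Putting the value $B^{-\sigma_i}$ on each class $\sigma_i$ is feasible and costs at most $2r$.

Let $D_j=\min_i|j-\sigma_i|$. For $j\in J_i$ this equals $|j-\sigma_i|$. If $|S|=k$, then $\nu_j(\mathbf 1_S)\le\min(B^j,kB^{-j})$. Hence, for every $i$,
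$$\sum_jD_j\nu_j(\mathbf 1_S)\le\Big(\sum_{u\ge1}uB^{-u}\Big)\big(B^{\sigma_i}+kB^{-\sigma_i}\big).$$
Minimizing over $i$ and summing over layers gives
$$\sum_jD_j\nu_j(x)\le\frac{B}{(B-1)^2}\|x\|_\sigma.$$

For feasible $x$, choose $\tau_i\in J_i$ minimizing $\sum_{j\in J_i}|j-\tau_i|\nu_j(x)$. The vector $\tau$ depends only on $x$. If $x$ is $\alpha$-approximate for $\sigma$, then
$$\|\sigma-\tau\|_1\le\sum_i\sum_{j\in J_i}\big(|j-\sigma_i|+|j-\tau_i|\big)\nu_j(x)\le\frac{4\alpha rB}{(B-1)^2}\le\frac r{12}.$$
The number of such $\sigma$ is at most
$$20^{r/12}\sum_{z\in\mathbb Z^r}20^{-\|z\|_1}=\big(20^{1/12}\cdot\tfrac{21}{19}\big)^r<(3/2)^r.$$
There are $q^r$ choices of $\sigma$, so (4) follows. ∎

## 4. Identical jobs with ordered norms: proof of Theorem 1

### 4.1 The lower bound

Use §3.3 with $r=1$. Class $j$ has $B^{2j}$ machines of processing time $B^j$, and there are $n=B^{2q}$ jobs. The solutions of cost at most 2 become integral schedules when multiplied by $n$.

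Give the padding machines processing time above $2\alpha n$, so that no $\alpha$-approximate schedule uses them. For any schedule $x$ that avoids them, $x/n$ is feasible for the covering instance. So at least $\max(1,2q/3)\ge c\epsilon(1+L)$ schedules are needed.

### 4.2 Factors above 2

Put $a_i=1/p_i$, and call $a\cdot z$ the *capacity* of a vector $z\ge0$. Let $Q(k)=a_1+\dots+a_k$ and $\xi_k=\mathbf 1_{[k]}/Q(k)$. The vectors $n\xi_k$ are the fractional schedules used in [1].

**Lemma 7.** Let $z\ge0$ be supported on a set of $m$ machines.

(a) If $m\le\delta\,a\cdot z$, then $\lceil a\cdot z\rceil$ jobs can be placed with loads at most $(1+\delta)z$.

(b) There are $\mu_k\ge0$, for $k\in\Gamma\cap[m]$, with $\sum_k\mu_k=a\cdot z$ and $\sum_k\mu_k\xi_k\le\gamma z^\downarrow$. Consequently, for every $w$, some $k\in\Gamma\cap[m]$ satisfies $(a\cdot z)\|\xi_k\|_w\le\gamma\|z\|_w$.

*Proof.* (a) We have $\sum_i\lfloor(1+\delta)a_iz_i\rfloor\ge(1+\delta)a\cdot z-m\ge a\cdot z$, and the left side is an integer.

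(b) Write $z^\downarrow=\sum_{k\le m}\Delta_kQ(k)\xi_k$. The coefficients sum to $a\cdot z^\downarrow\ge a\cdot z$. Since $Q(k)/k$ is nonincreasing, $\kappa\le k\le\gamma\kappa$ implies $\xi_\kappa\le\gamma\xi_k$. Move each coefficient to its grid point from (2), then scale down to total $a\cdot z$. The last claim holds because $\|\cdot\|_w$ is linear on sorted vectors. ∎

A schedule uses at most $n$ machines. By (b), the vectors $n\xi_k$ with $k\in\Gamma\cap[n]$ therefore include one of cost at most $\gamma\,\mathrm{OPT}$ for each $w$. By (a), each of them can be rounded with loss 2.

Taking $\gamma=\alpha/2$ gives size $1+\log d/\log(\alpha/2)$. For $\alpha\ge4$, this is at most $1+2L$.

### 4.3 Factor $1+\epsilon$

For the range $\alpha<4$, it suffices to construct a $(1+O(\epsilon))$-portfolio of size $2^{O(\epsilon^{-1}\log^2(2/\epsilon))}\log d$.

Assume that $J=1/\epsilon\ge2$ is an integer, and put $K=J\log J$ and $\gamma=1+\epsilon$. Round all $p_i$ up to powers of $1+\epsilon$, losing a factor $1+\epsilon$. Machines with equal $p_i$ form a *type*.

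Fix $w$. Among the optimal schedules, choose $x$ with $x^\downarrow$ lexicographically smallest. Then
$$p_i\le p_j\ \Longrightarrow\ x_i+p_i\ge x_j.\tag{5}$$
Otherwise, move a job from $j$ to $i$. Both new loads are below $x_j$, and their sum does not increase. The new vector is then $\preceq x$, and its sorted version is lexicographically smaller.

If $x$ uses at most $\epsilon n$ machines, Lemma 7 with $\delta=\epsilon$ gives a $(1+\epsilon)^2$-approximation from a fixed list of at most $|\Gamma|$ schedules. So assume that $x$ uses more than $\epsilon n$ machines. We describe a near-optimal schedule by a short sequence of choices.

**The slowest used type.** Let $\bar p$ be the largest processing time used by $x$, and let $h=\lceil\epsilon n\rceil$. Then $\bar p\ge p_h$. By (5),
$$n_i\ge \bar p/p_i-1\quad\text{whenever }p_i\le \bar p.\tag{6}$$
Summing over $i\le h$ gives $\bar p\le(J+1)p_h$. So $\bar p$ has $O(K)$ possible values.

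**Heavy and light types.** By (5), job counts within a type differ by at most one. Also, a strictly faster machine has at least as many jobs as a slower one.

Call a type *heavy* if all its machines have at least $J$ jobs. The heavy machines form a prefix $[m]$. Call the other types with processing time at most $\bar p$ *light*. By (6), their processing times exceed $\bar p/(J+1)$. So there are $O(K)$ light types and, given $\bar p$, there are $O(K)$ choices for $m$.

Suppose light type $\tau$ has $d_\tau$ machines and minimum job count $j_\tau<J$. There are $J^{O(K)}$ choices for $(j_\tau)$. Let $\ell(u)$ be the load vector on the light machines in which $u_\tau$ machines of type $\tau$ get $j_\tau+1$ jobs and the others get $j_\tau$. After relabeling within types, the light part of $x$ is $\ell(u^0)$ for some $u^0$. Its entries are at most $J\bar p$.

For $i\le m$, let $b_i=\min(x_i,J\bar p)$ and $x_i^+=x_i-b_i$. Both vectors are zero outside $[m]$. Splitting the integral in (1) at $J\bar p$ gives
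$$\|x\|_w=\|b+\ell(u^0)\|_w+\|x^+\|_w.\tag{7}$$
We have $a\cdot b\ge Jm$. For $i\le m$, we also have $b_i\ge\bar p/2$, because $x_i\ge\max(p_i,\bar p-p_i)$.

If $m=0$, skip the next two steps and set $b'=0$ and $E=0$ below.

**Discretizing $b$.** Use the levels $t_s=(\bar p/2)(1+\epsilon)^s$, up to the first one that is at least $J\bar p$. There are $O(K)$ levels, all at most $2J\bar p$. Rounding the positive entries of $b^\downarrow$ up to these levels gives a vector
$$t_0\mathbf 1_{[m]}+\sum_{s\ge1}(t_s-t_{s-1})\mathbf 1_{[l_s]}.$$
Replace each $l_s$ by the smallest integer $l\ge0$ with the same value of $\lfloor J^2Q(l)/Q(m)\rfloor$. This loses capacity at most $2J\bar p\,Q(m)/J^2$, which we restore by adding $2\epsilon\bar p\,\mathbf 1_{[m]}$. The resulting vector $b'$ satisfies
$$a\cdot b'\ge a\cdot b,\qquad b'\le(1+5\epsilon)b^\downarrow.$$
Given $\bar p$ and $m$, there are $(J^2+1)^{O(K)}$ possibilities for $b'$.

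**Replacing $x^+$.** By Lemma 7(b), some $k\in\Gamma\cap[m]$ has $(a\cdot x^+)\|\xi_k\|_w\le(1+\epsilon)\|x^+\|_w$. There are $O(J\log d)$ choices for $k$.

**Passing to a vertex.** The choices made so far determine the polytope
$$\Pi=\Big\{(u,E):\ 0\le u_\tau\le d_\tau,\ \ 0\le E\le n,\ \ E+\sum_\tau u_\tau\ge n-\sum_\tau d_\tau j_\tau-\lceil a\cdot b'\rceil\Big\}.$$
It contains $(u^0,a\cdot x^+)$. It is an integral box cut by one inequality with unit coefficients and an integer right-hand side. So it has $2^{O(K)}$ vertices, all integral.

Consider
$$\Psi(u,E)=\|b'+\ell(u)\|_w+E\|\xi_k\|_w.$$
For each $t\ge0$, the number of entries of $b'+\ell(u)$ above $t$ is affine in $u$. By (1), $\Psi$ therefore extends to a concave function on $\Pi$. Using (7), some vertex $(u,E)$ satisfies
$$\Psi(u,E)\le\Psi(u^0,a\cdot x^+)\le(1+5\epsilon)\|x\|_w.$$

The vector $b'+E\xi_k$ is supported on $[m]$ and has capacity $a\cdot b'+E\ge Jm$. Lemma 7(a) places $\lceil a\cdot b'\rceil+E$ jobs on $[m]$ with loss $1+\epsilon$. Together with $\ell(u)$, this schedules at least $n$ jobs. Deleting any surplus gives a schedule of cost at most $(1+\epsilon)\Psi(u,E)$.

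This schedule depends only on $\bar p$, $m$, $(j_\tau)$, $b'$, $k$ and the vertex. Enumerating these choices and keeping the feasible outcomes gives a portfolio of size $J^{O(K)}\log d$, as required.

### 4.4 Exponential dependence on a power of $1/\epsilon$ is necessary

For an integer $G\ge1$, put
$$d=3G+1,\qquad P=8d^2+1,\qquad p_i=P+2i,\qquad n=P^2.$$
Then $P<p_i<2P$. Any three consecutive $p_i$ are consecutive odd numbers, so they are pairwise coprime.

For $\sigma\in\{0,1\}^G$, let $Z_\sigma=\{3g-1+\sigma_g:g\in[G]\}$. Say that a schedule *fits* $\sigma$ if $x_1\ge\dots\ge x_d>0$ and $x_l=x_{l+1}$ for all $l\in Z_\sigma$.

*Some schedule fits each $\sigma$.* Go from machine $d$ down to machine 2. Give each untied machine $i$ the least positive multiple of $p_i$ that is at least the preceding load. For a tied pair $l,l+1$, use multiples of $p_lp_{l+1}$ instead. All these loads are at most $4dP^2$, so they use at most $4d^2P$ jobs. Machine 1 receives the remaining jobs, at least $4d^2P$ of them, and so has the largest load.

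*No schedule fits two different $\sigma$.* Such a schedule would have three consecutive equal positive loads. By coprimality, this requires more than $P^2$ jobs.

Define $W(k)=Q(k)+P^{-3}\mathbf 1[k\in Z_\sigma]-P^{-7}\mathbf 1[k=d]$. Since $a_k-a_{k+1}\ge1/(2P^2)$ and $a_d\ge1/(2P)$, the corresponding weights are positive and decreasing. By (1),
$$\|x\|_w=a\cdot x^\downarrow+P^{-3}\sum_{l\in Z_\sigma}\Delta_l-P^{-7}x_d^\downarrow.$$

Loads are integers, so an unsorted schedule has $a\cdot x^\downarrow\ge n+1/(2P^2)$. A sorted schedule has $a\cdot x^\downarrow=n$, and each violated equality adds at least $P^{-3}$. The subtracted term is at most $2P^{-4}$, and it vanishes if a machine is empty. Hence every schedule that does not fit $\sigma$ costs at least $n$.

A schedule that fits $\sigma$ costs at most $n(1-P^{-8})$. So for $\epsilon\le P^{-8}=\Theta(G^{-16})$, every $(1+\epsilon)$-portfolio has at least $2^G$ members. Given a small $\epsilon$, take the largest admissible $G$. Then $L$ is polynomial in $1/\epsilon$, so $C_\epsilon\ge2^{\Omega(\epsilon^{-1/16})}$. ∎

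## 5. Identical jobs with symmetric norms: proof of Theorem 2

### 5.1 The upper bound

For $2\le\alpha<8$, use Lemma 5. Otherwise, split $\Gamma\cap[n]$ into at most $g$ blocks of size at most $s$, with parameters chosen below.

Consider every probability vector $\nu$ that is supported on one block and whose entries are multiples of $1/s$. For each such $\nu$, round $n\sum_k\nu_k\xi_k$ to a schedule by Lemma 7(a) with $\delta=1$. This gives at most $g4^s$ schedules.

Let $x$ be any schedule. By Lemma 7(b), some probability vector $\mu$ on $\Gamma\cap[n]$ satisfies $n\sum_k\mu_k\xi_k\le\gamma x^\downarrow$. One block has $\mu$-mass at least $1/g$. On that block, the numbers $\lfloor2gs\mu_k\rfloor/s$ sum to at least 1.

So one of our vectors satisfies $\nu\le2g\mu$, and its schedule has loads at most $4g\gamma x^\downarrow$. We have a $4g\gamma$-portfolio for Sym.

Put $m=1+\lfloor\log d\rfloor$ and choose the parameters as follows.

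* If $8\le\alpha\le8m$, take $\gamma=2$, $g=\lfloor\alpha/8\rfloor$ and $s=\lceil m/g\rceil$. The size is $O(\log d)\,d^{O(1/\alpha)}$, and $\Lambda=\Theta(\log d)$ in this range.
* If $\alpha>8m$, take $\gamma=\alpha/(4m)$, $g=|\Gamma|\le m$ and $s=1$. The size is $O(\Lambda)$.

### 5.2 The lower bound

Now let $m=\lfloor\log_4d\rfloor$. For $0\le j<m$, class $j$ has $4^j$ machines of processing time $2^j$. Let $n=m!\,4^m$, and pad with machines of processing time above $8\alpha n$.

For each $S\subseteq\{0,\dots,m-1\}$ with $|S|\ge m/2$, define the symmetric monotone norm
$$f_S(x)=\max_{0\le j<m}2^{\operatorname{dist}(j,S)-j}\,T_{4^j}(x).$$
Spread $n/|S|$ jobs evenly over each class in $S$. This schedule has
$$T_{4^j}\le\frac n{|S|}\sum_{i\in S}2^{j-|i-j|}\le\frac{8n}m\,2^{j-\operatorname{dist}(j,S)}.$$
So the optimum of $f_S$ is at most $8n/m$. In particular, $\alpha$-approximate schedules avoid the padding machines.

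If a schedule puts a fraction $\nu_j$ of the jobs on class $j$, then $T_{4^j}\ge n2^j\nu_j$. Put $\beta=8\alpha/m$. An $\alpha$-approximation for $f_S$ must satisfy
$$\sum_j\nu_j\ge1,\qquad\nu_j\le\beta\,2^{-\operatorname{dist}(j,S)}\quad\text{for all }j.\tag{8}$$

Let $X$ be an $\alpha$-portfolio, and discard the members that satisfy (8) for no $S$. We delete classes until every remaining member violates (8), with $S$ the set of undeleted classes.

A *hole of radius $R$ at $j$* deletes the classes $i$ with $|i-j|<R$. There are at most $2R$ of them. For integer $R$, the hole forces $\operatorname{dist}(j,S)\ge R$. It therefore rules out $\nu$ if $\nu_j>0$ and $R\ge\lfloor\log(\beta/\nu_j)\rfloor+1$.

**Random holes.** Independently at each $j$, make a hole of integer radius $R_j\ge0$, where $\Pr[R_j\ge k]=2^{-k/2}/20$ for $k\ge1$. Since $\mathbb E[2R_j]<1/4$, these holes delete at most $m/4$ classes in expectation.

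Fix a member $\nu$ and put $t=\beta/\max_j\nu_j\ge1$. The hole at $j$ rules out $\nu$ with probability at least
$$\frac1{30}\sqrt{\nu_j/\beta}\ \ge\ \frac{\nu_j\sqrt t}{30\beta}.$$
So $\nu$ survives all the random holes with probability at most $e^{-\sqrt t/(30\beta)}$.

**Extra holes.** If $\nu$ survives, rule it out with one more hole at its largest coordinate. The expected number of extra deletions for $\nu$ is at most
$$(2+2\log t)\,e^{-\sqrt t/(30\beta)}\le C\log(2+\beta)\,e^{-1/(60\beta)}.$$
To check this inequality, put $z=\sqrt t/(60\beta)\ge1/(60\beta)$. Then $\log t\le2\log(1+60\beta)+2\log(1+z)$, and $e^{-z}\log(1+z)$ is bounded.

Suppose $|X|\cdot C\log(2+\beta)\,e^{-1/(60\beta)}\le m/4$. Then some outcome deletes at most $m/2$ classes and rules out all of $X$, a contradiction. Therefore
$$|X|\ge\frac{m\,e^{m/(480\alpha)}}{4C\log(2+8\alpha/m)}.$$
This is the claimed bound when $\Lambda\ge2$. When $\Lambda<2$, we have $\alpha>\log d$, and $|X|\ge1$ suffices.

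The argument did not use the integrality of the members of $X$. So it also applies to the single covering constraint $a\cdot x\ge n$, padded with zero columns. ∎

## 6. Any number of constraints: proof of Theorem 4

**Lower bounds.** Apply (4) with $\epsilon=1$ and $r'=\min(r,\lfloor L/64\rfloor)$ rows, duplicating rows to reach $r$. Then $r'=\Theta(\rho)$ and $q=\lfloor L/(32r')\rfloor\ge2$. Hence
$$\log\mathrm{Cov}_{\rm Ord}\ge r'\log(2q/3)=\Omega(H).$$
This bound also holds for Sym, since $\mathrm{Ord}\subseteq\mathrm{Sym}$. Theorem 2 gives $\log\mathrm{Cov}_{\rm Sym}\ge c(\log d)/\alpha-C$. Since $H\ge1$, the two bounds combine to give $\Omega(H+(\log d)/\alpha)$.

**Upper bounds.** If $r\ge L$, then $H=L$, and Lemma 5 covers both classes. If $r<L$, Theorem 3 covers Ord. It remains to treat Sym with $r<L$.

Write $\alpha=\beta\gamma^2$ with $\beta\ge1$ and $\gamma\ge2^{1/4}$. Split $[0,\log_\gamma d]$ into $M=\lceil\beta r\rceil$ equal windows. Given $x\in\mathcal P$, let $x^h$ be the sum of its layers $\Delta_j\mathbf 1_{S_j}$ with $\log_\gamma j$ in window $h$. Take an optimal vertex of
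$$\min\Big\{\sum_h\theta_h:\ \sum_h\theta_hAx^h\ge\mathbf 1,\ \ 0\le\theta_h\le\beta\Big\}.$$
At most $r$ coordinates lie strictly between their bounds. Since $\theta=\mathbf 1$ is feasible, at most $M/\beta\le2r$ coordinates equal $\beta$.

Thus $x'=\sum_h\theta_hx^h$ lies in $\mathcal P$ and satisfies $x'\le\beta x$. Because the layers are nested, all nonzero drops of $x'$ lie in at most $3r$ windows. These windows have total length at most $3(\log_\gamma d)/\beta$.

We now count the possible codes of $x'$. Call the $u$th increment *free* if $[u-1,u]$ meets one of these windows. There are at most $3(\log_\gamma d)/\beta+6r$ free increments, and they form at most $3r$ blocks.

On each remaining stretch, $T_k(x')=\lambda+\lambda'k$ for constants $\lambda,\lambda'\ge0$.

* Where $\lambda'\gamma^u\le\lambda$, the function $\phi(u)$ increases by at most $\log_\gamma2\le4$. So only $O(1)$ increments there equal 1.
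* Where $\lambda'\gamma^u\ge\lambda$, the function $u-\phi(u)$ increases by at most 4. So only $O(1)$ increments there equal 0.

The word therefore splits into $O(r)$ segments, each of which is all zeros, all ones or free. The logarithm of the number of such words is
$$O\Big(r\log\Big(2+\frac{\log_\gamma d}r\Big)+\frac{\log_\gamma d}\beta\Big).\tag{9}$$
By Lemma 5, the points $x^e$ for these codes form an $\alpha$-portfolio for Sym. Finally, we choose the parameters.

* If $L/r\ge\log\alpha$, take $\gamma=2^{1/4}$ and $\beta=\alpha/\sqrt2$. Then $(\log_\gamma d)/r\le4(L/r)^2$, so (9) is $O(H+(\log d)/\alpha)$.
* Otherwise, take $\gamma=\alpha^{1/4}$ and $\beta=\sqrt\alpha$. Then $\log_\gamma d=4L$ and $L/\beta\le r(\log\alpha)/\sqrt\alpha=O(r)$, so (9) is $O(H)$. ∎

## 7. Open questions

The exact dependence on $\epsilon$ in Theorems 1 and 3 remains open, as do the constants in the exponents of Theorems 2 and 4. This paper does not address non-identical jobs or the simultaneous-approximation results of [1].
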